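# Sharp higher-order Schwarz–Pick inequalities on convex domains and on balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the high order Schwarz–Pick lemma of Dai, Chen and Pan in two ways. First, its uniform form, with constant $2^{k-1}$, holds for maps between arbitrary convex domains in any dimensions, and the constant is sharp for every pair of proper convex domains. Second, on balls we replace their pointwise factor by a strictly smaller one, which is optimal up to an absolute constant in all parameters. We also find the exact best factor in two parameter regions for every order $k$, and its exact asymptotics as $k\to\infty$.

## 1. Known and new results

All maps are holomorphic. Let $\mathbb D$ be the unit disc and $\mathbb B_n$ the unit ball of $\mathbb C^n$. Put
$$D_k(f,z,\beta)=\frac{d^k}{dt^k}f(z+t\beta)\Big|_{t=0}.$$
The Kobayashi metric of a domain $\Omega$ is
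$$\kappa_\Omega(z;\beta)=\inf\{\lambda>0:\ \exists\,\Phi:\mathbb D\to\Omega,\ \Phi(0)=z,\ \lambda\Phi'(0)=\beta\}.$$
On balls we drop the subscript. There it is the normalized Bergman metric:
$$\kappa(z;\beta)^2=\frac{(1-|z|^2)|\beta|^2+|\langle\beta,z\rangle|^2}{(1-|z|^2)^2}.$$

### Previous results

Dai, Chen and Pan [6] proved that for $f:\mathbb B_n\to\mathbb B_m$ and $\beta\ne0$,
$$\kappa\big(f(z);D_k(f,z,\beta)\big)\le k!\,(1+\rho)^{k-1}\kappa(z;\beta)^k,\tag{1}$$
where
$$\rho=\frac{|\langle\beta,z\rangle|}{\sqrt{(1-|z|^2)|\beta|^2+|\langle\beta,z\rangle|^2}}\in[0,1).$$
The case $n=m=1$ is due to Ruscheweyh [11]. There are versions for Hilbert balls [7], polydiscs [8], Schur–Agler functions [1] and nonvanishing functions on the ball [9]. More is known when $n=m=1$.

* Avkhadiev and Wirths [2] proved (1), with the sharp constant $2^{k-1}$ in place of $(1+\rho)^{k-1}$, for every pair of proper convex *plane* domains.
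* Szász [12] proved, for $f:\mathbb D\to\mathbb D$ and $k=2l+1$, the sharp bound
$$(1-|z|^2)^k|f^{(k)}(z)|/k!\le\sum_j\tbinom lj^2|z|^{2j},$$
which does not involve $f(z)$.
* G. Chen [3] found the best factor in (1) for $k=2$ when $a=|f(z)|$ is prescribed. It is $1+\rho^2/(4(1-a))$ if $\rho+2a\le2$, and $\rho+a$ otherwise. Regions of values for higher derivatives, in terms of lower-order data, are studied in [4].

To my knowledge, the Avkhadiev–Wirths theorem has not been extended to several variables, and (1) is the best bound known for general $k,n,m$.

### New results

**Theorem 1.** *Let $\Omega\subset\mathbb C^n$ and $\Pi\subset\mathbb C^m$ be convex domains and $f:\Omega\to\Pi$. For all $k\ge1$, $z\in\Omega$ and $\beta\in\mathbb C^n$,*
$$\kappa_\Pi\big(f(z);D_k(f,z,\beta)\big)\le k!\,2^{k-1}\,\kappa_\Omega(z;\beta)^k.$$
*For every pair with $\Omega\ne\mathbb C^n$ and $\Pi\ne\mathbb C^m$, the constant $2^{k-1}$ is best possible.*

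For balls, define the best pointwise factor by
$$M_k(\rho,a)=\sup\left\{\frac{\kappa(f(z);D_k(f,z,\beta))}{k!\,\kappa(z;\beta)^k}:\ f:\mathbb B_n\to\mathbb B_m,\ |f(z)|=a\right\}.$$
By Section 3, it depends on $n,z,\beta$ only through $\rho$. We suppress $m$, since every statement below holds for each $m\ge1$. From now on $0\le\rho,a<1$.

**Theorem 2.** *Let $k\ge2$.*

**(a)** *With $a=|f(z)|$, the factor $(1+\rho)^{k-1}$ in (1) can be replaced by*
$$\Lambda_k(\rho,a)=\frac1{2\pi}\int_{-\pi}^{\pi}|1+\rho e^{i\theta}|^{k-1}\,\frac{1-a^2}{|1-ae^{i\theta}|^2}\,d\theta .$$

**(b)** *This is optimal up to an absolute constant:*
$$\frac{R}{192}\le M_k(\rho,a)\le\Lambda_k(\rho,a)\le4R,\qquad R=\frac{(1+\rho)^{k-1}}{1+(1-a)\sqrt{(k-1)\rho}}.$$

The factor in (1) is the maximum of $|1+\rho e^{i\theta}|^{k-1}$, while $\Lambda_k$ is a weighted average of it. So (a) is strictly stronger than (1) whenever $\rho>0$. For example, $\Lambda_3=1+2a\rho+\rho^2$.

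**Theorem 3.** *Let $k\ge2$, $\gamma_j=\binom{(k-1)/2}{j}\rho^j$, $q(s)=\sum_{j=0}^{k-1}\gamma_js^j$ and $S=\sum_{j=0}^{k-1}\gamma_j^2$.*

**(a)** *We have*
$$M_k(\rho,a)\le\frac{S-a^2+2a|\gamma_k|}{1-a^2}.$$
*Equality holds if $q(s)+\epsilon as^k$ has no zero in $\mathbb D$ for a sign $\epsilon=\pm1$ with $\epsilon\gamma_k\ge0$.*

**(b)** *If $1-a^2\le\rho/(3k^3)$, then $M_k(\rho,a)=(\rho+a)^{k-1}$.*

**(c)** *For fixed $\rho>0$ and $a$,*
$$M_k(\rho,a)\sim\frac{(1+\rho)^k}{(1-a^2)\sqrt{2\pi k\rho}}\qquad(k\to\infty).$$

For instance, when $n=m=1$ and $k=2l+1$, part (a) sharpens Szász's inequality to
$$\frac{(1-|z|^2)^k|f^{(k)}(z)|}{k!}\le\sum_{j=0}^l\binom lj^2|z|^{2j}-|f(z)|^2.$$
This is attained for every prescribed value with $|f(z)|\le(1-|z|)^l$. For $k=2$, the formulas in (a) and (b) are Chen's two formulas. We do not determine $M_k$ exactly outside these two regions, and the threshold in (b) is not optimal.

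Throughout, $[s^j]g$ is the $j$-th Taylor coefficient of $g$ at $0$.

## 2. Proof of Theorem 1

We use two standard facts about a convex domain $\Pi$ and a point $w\in\Pi$.

First, $\kappa_\Pi(w;\cdot)$ is a seminorm. Indeed, it is the Minkowski functional of $\{g'(0):\ g:\mathbb D\to\Pi,\ g(0)=w\}$, and this set is convex, balanced and absorbing.

Second, if $g:\mathbb D\to\Pi$ and $g(0)=w$, then
$$\kappa_\Pi(w;[s^k]g)\le1\qquad(k\ge1).\tag{2}$$
This follows from the averaging argument of Wiener and Rogosinski, also used in [6]. We have $\frac1k\sum_{l=1}^kg(e^{2\pi il/k}s)=G(s^k)$, where $G:\mathbb D\to\Pi$, $G(0)=w$ and $G'(0)=[s^k]g$.

**The inequality.** Put $w=f(z)$, and let $\Phi(s)=z+\sum_{j\ge1}b_js^j$ map $\mathbb D$ into $\Omega$. For $-1\le x\le1$ define
$$\Phi_x(s)=\frac{1+x}2\Phi(s)+\frac{1-x}2\Phi(-s)=z+xb_1s+b_2s^2+xb_3s^3+\cdots.$$
By convexity, $\Phi_x$ maps $\mathbb D$ into $\Omega$. Set $p(x)=[s^k](f\circ\Phi_x)$. By (2),
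$$\kappa_\Pi(w;p(x))\le1\qquad(-1\le x\le1).$$
On the other hand, Taylor's formula gives
$$p(x)=\sum_{l=1}^k\frac1{l!}\sum_{\substack{i_1+\dots+i_l=k\\ i_\nu\ge1}}x^{\#\{\nu:\ i_\nu\text{ odd}\}}\,D^lf(z)(b_{i_1},\dots,b_{i_l}).$$
Thus $p$ is a vector polynomial of degree at most $k$. Only the term $l=k$ contributes to $x^k$, and its coefficient is $A=D_k(f,z,b_1)/k!$.

Now we use Chebyshev's bound for the leading coefficient. Write $p(\cos\theta)=\sum_{l=0}^kA_l\cos l\theta$, so that $A_k=2^{1-k}A$. Discrete orthogonality gives
$$A=2^{k-1}\cdot\frac1{2k}\sum_{j=0}^{2k-1}(-1)^j\,p\Big(\cos\frac{j\pi}k\Big).$$
Hence $\kappa_\Pi(w;A)\le2^{k-1}$. If $\beta=\lambda b_1$, then $D_k(f,z,\beta)=k!\,\lambda^kA$. Taking the infimum over $\lambda$ proves the inequality.

**Sharpness.** Choose $z_0\in\Omega$ and a boundary point $z_*$ nearest to $z_0$. Put
$$\beta=z_0-z_*,\qquad\iota(\zeta)=z_*+\zeta\beta,\qquad\ell(z)=\langle z-z_*,\beta\rangle/|\beta|^2.$$
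Then $\ell\circ\iota=\mathrm{id}$, and $\iota$ maps $\Delta=\{|\zeta-1|<1\}$ into $\Omega$. A supporting hyperplane of $\Omega$ at $z_*$ must be tangent to the ball $B(z_0,|\beta|)\subset\Omega$, so $\operatorname{Re}\ell>0$ on $\Omega$. Since $\iota$ and $\ell$ do not increase Kobayashi metrics,
$$\frac1{2t}\le\kappa_\Omega(\iota(t);\beta)\le\frac1{t(2-t)}\qquad(0<t<1).\tag{3}$$

Construct $\tilde\beta,\tilde\iota$ in the same way for $\Pi$. For $\varepsilon>0$, the map $f=\tilde\iota\big(\varepsilon/(\varepsilon+\ell)\big)$ sends $\Omega$ into $\tilde\iota(\Delta)\subset\Pi$. At $z=\iota(t)$,
$$f(z)=\tilde\iota\Big(\frac\varepsilon{\varepsilon+t}\Big),\qquad\frac{D_k(f,z,\beta)}{k!}=\frac{(-1)^k\varepsilon}{(\varepsilon+t)^{k+1}}\,\tilde\beta.$$
Applying (3) in both domains,
$$\frac{\kappa_\Pi(f(z);D_k(f,z,\beta))}{k!\,\kappa_\Omega(z;\beta)^k}\ge\frac12\Big(\frac{t(2-t)}{\varepsilon+t}\Big)^k.$$
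The right side tends to $2^{k-1}$ as $\varepsilon\to0$ and then $t\to0$. ∎

## 3. Reduction for balls

From now on $k\ge2$, $\int$ denotes the mean over the unit circle $\mathbb T$, and $\|\cdot\|_2$ is the corresponding $L^2$ norm. Put
$$W(s)=(1+\rho s)^{k-1},\qquad Lg=[s^k](Wg)=\sum_{j=1}^k\binom{k-1}{j-1}\rho^{k-j}[s^j]g.$$

**Lemma 4.** $M_k(\rho,a)=\sup\{\kappa(g(0);Lg):\ g:\mathbb D\to\mathbb B_m,\ |g(0)|=a\}$.

*Proof.* As in [6], we restrict to a complex line. Multiply $\beta$ by a scalar so that $\kappa(z;\beta)=1$ and $\langle z,\beta\rangle\ge0$. Completing the square shows that $\{t:z+t\beta\in\mathbb B_n\}$ is the disc with centre $-\rho/(1-\rho^2)$ and radius $1/(1-\rho^2)$. This disc is the image of $\mathbb D$ under $s\mapsto s/(1+\rho s)$.

Let $g(s)=f\big(z+\frac s{1+\rho s}\beta\big)$. Then $f(z+t\beta)=g\big(\frac t{1-\rho t}\big)$, and comparing coefficients gives $D_k(f,z,\beta)/k!=Lg$.

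Every $g:\mathbb D\to\mathbb B_m$ arises in this way, because the slice is a holomorphic retract of $\mathbb B_n$. Indeed, automorphisms map affine slices to affine slices [10, §2.4], so we may move $z$ to $0$ and project orthogonally. ∎

After a unitary change of coordinates, assume $g(0)=w=-ae_1$. Write vectors as $X=(X_1,X')\in\mathbb C\times\mathbb C^{m-1}$. Then
$$\kappa(w;X)^2=\frac{|X_1|^2}{(1-a^2)^2}+\frac{|X'|^2}{1-a^2}.\tag{4}$$
Introduce the affine coordinates
$$y=\Big(\frac{g_1+a}{1-a^2},\ \frac{g'}{\sqrt{1-a^2}}\Big),\qquad u=1+ay_1,$$
where $g'$ denotes the last $m-1$ components of $g$. If $\tilde y,\tilde u$ correspond to another point $\tilde g\in\mathbb C^m$, direct expansion gives
$$1-\langle g,\tilde g\rangle=(1-a^2)\big(u\overline{\tilde u}-\langle y,\tilde y\rangle\big).\tag{5}$$
In particular, $|g|<1$ if and only if $|y|<|u|$. Since $L$ annihilates constants,
$$M_k(\rho,a)=\sup\{|Ly|:\ y(0)=0,\ |y|<|1+ay_1|\text{ on }\mathbb D\}.\tag{6}$$

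## 4. Proof of Theorem 2(a)

Let $y$ be as in (6). Replacing $y(s)$ by $y(rs)$ and letting $r\to1$, we may assume that $y$ is holomorphic near $\overline{\mathbb D}$. Choose a unit vector $v$ with $|\langle Ly,v\rangle|=|Ly|$ and $c:=v_1\ge0$. Put
$$Y=\langle y,v\rangle,\qquad b=ac,\qquad\psi=u+bY.$$

**Step 1: $|Y+b\bar u|\le\operatorname{Re}\psi$.** For $\zeta\in\mathbb T$, take $\tilde y=\zeta v/(1-b\zeta)$. Then $\tilde u=1/(1-b\zeta)$, so $|\tilde y|=|\tilde u|$ and $|\tilde g|=1$. The left side of (5) therefore has nonnegative real part. Multiplying by $|1-b\zeta|^2$, we get
$$0\le\operatorname{Re}\big[(u-\bar\zeta Y)(1-b\zeta)\big]=\operatorname{Re}\psi-\operatorname{Re}\big[\bar\zeta\,(Y+b\bar u)\big].$$
As $\zeta$ is arbitrary, the claim follows.

Since $\deg W<k$, the function $W\bar s^k\bar u$ on $\mathbb T$ has only negative frequencies. Hence
$$|Ly|=\Big|\int W\bar s^k\,(Y+b\bar u)\Big|\le\int|W|\operatorname{Re}\psi.\tag{7}$$

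**Step 2: $\psi$ is subordinate to $\Psi(s)=(1+as)/(1-as)$.** If $a=0$, both functions equal $1$. Let $a>0$ and $t=|v'|^2=1-c^2$. From the definitions,
$$(1-a^2)\psi-(1+a^2)=a\Big[-at+(2-t)g_1+c\sqrt{1-a^2}\,\langle g',v'\rangle\Big].$$
By Cauchy–Schwarz and $|g|<1$, the bracket has modulus less than
$$at+\sqrt{(2-t)^2+(1-a^2)t(1-t)}.$$
This is at most $2$, because
$$(2-at)^2-(2-t)^2-(1-a^2)t(1-t)=t(1-a)(3-a)\ge0.$$
So $\psi$ takes values in the disc with centre $\frac{1+a^2}{1-a^2}$ and radius $\frac{2a}{1-a^2}$, which is $\Psi(\mathbb D)$. Also $\psi(0)=1=\Psi(0)$. This proves the claim.

**Step 3: rearrangement.** On $\mathbb T$, the function $\operatorname{Re}\Psi$ is the Poisson kernel $P_a(s)=(1-a^2)/|1-as|^2$. Let $I=\{e^{i\theta}:|\theta|<\alpha\}$ with $0<\alpha\le\pi$, let $|I|$ be its normalized length, and put $\lambda=P_a(e^{i\alpha})$.

Littlewood's subordination principle [5, Ch. 1] says that composition with a self-map of $\mathbb D$ fixing $0$ does not increase the circle means of a subharmonic function. Applied to $(\operatorname{Re}\Psi-\lambda)_+$, it gives
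$$\int_I\operatorname{Re}\psi\le\lambda|I|+\int(\operatorname{Re}\psi-\lambda)_+\le\lambda|I|+\int(P_a-\lambda)_+=\int_IP_a.$$
Up to a null set, every nonempty set $\{|W|>x\}\subset\mathbb T$ is such an arc. Integrating over $x>0$ yields
$$\int|W|\operatorname{Re}\psi\le\int|W|P_a=\Lambda_k(\rho,a).$$
Together with (6) and (7), this proves $M_k\le\Lambda_k$. ∎

## 5. Exact values

### Proof of Theorem 3(a)

The use of a truncated square root of the kernel goes back to Landau and Szász. We add a free top coefficient to take account of $g(0)$.

Since $\sum_{j\ge0}\gamma_js^j=\sqrt W$, we have $q^2=W-2\gamma_ks^k+O(s^{k+1})$. Let $g:\mathbb D\to\mathbb B_m$ with $g(0)=w=-ae_1$, and put
$$X=[s^k](q^2g)=Lg-2\gamma_kw.$$
For $\lambda\in\mathbb C$ let $G=(q+\lambda s^k)g$. Then $G(0)=w$, $\|G\|_2^2\le S+|\lambda|^2$, and
$$X+\lambda w=[s^k](qG)=\sum_{j=1}^k\gamma_{k-j}[s^j]G.$$
By Cauchy–Schwarz,
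$$|X+\lambda w|^2\le S\,(S+|\lambda|^2-a^2).$$
Choosing $\lambda=\langle X,w\rangle/(S-a^2)$ turns this into
$$\frac S{S-a^2}|X_1|^2+|X'|^2\le S(S-a^2).$$
Multiply by $(S-a^2)/S$, which is at least $1-a^2$ because $S\ge1$. By (4),
$$\kappa(w;X)\le\frac{S-a^2}{1-a^2}.$$
Since $\kappa(w;w)=a/(1-a^2)$, the triangle inequality gives the stated bound.

Now suppose $p=q+\epsilon as^k$ has no zero in $\mathbb D$. Its coefficients are real, so $g(s)=s^kp(1/s)/p(s)$ is a finite Blaschke product, with $g(0)=\epsilon a$. From $p^2=W+2(\epsilon a-\gamma_k)s^k+O(s^{k+1})$ we obtain
$$S+a^2=[s^k](p^2g)=Lg+2a^2-2a|\gamma_k|.$$
So $ge_1$ attains the bound. ∎

### Proof of Theorem 3(b)

The map $y=se_1/(1-as)$ is admissible in (6) and has $|Ly|=(\rho+a)^{k-1}$.

Conversely, let $y=\sum_{j\ge1}c_js^j$ be admissible. By Pascal's rule,
$$Ly=\sum_{j=1}^{k-1}\binom{k-2}{j-1}\rho^{k-1-j}(\rho c_j+c_{j+1}).$$
It therefore suffices to prove
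$$\rho|c_j|+|c_{j+1}|\le a^{j-1}(\rho+a)\qquad(1\le j<k).\tag{8}$$

Write $u=\sum u_js^j$, so that $u_0=1$ and $|u_j|\le a|c_j|$ for $j\ge1$. The map $h=y/u=c_1s+\cdots$ satisfies $|h|<1$. Hence
$$Q_j(p)=\|p\|_2^2-\sum_{i\le j}\big|[s^i](hp)\big|^2$$
is a positive semidefinite Hermitian form on scalar polynomials $p$, and $Q_{j+1}\le Q_j$.

Let $U_j=\sum_{i<j}u_is^i$ and $\xi_j=Q_j(U_j)^{1/2}$. Since $hU_j=y+O(s^{j+1})$,
$$\xi_j^2=\sum_{i=0}^{j-1}|u_i|^2-\sum_{i=1}^j|c_i|^2.$$
Put $d=\xi_1=(1-|c_1|^2)^{1/2}$. Then $Q_{j+1}(s^j)=d^2$. The triangle inequality for $Q_{j+1}^{1/2}$, applied to $U_{j+1}=U_j+u_js^j$, gives
$$\big|\xi_{j+1}-d|u_j|\big|\le\xi_j.\tag{9}$$

The numbers $E_j=|c_j|^2+\xi_j^2$ satisfy $E_1=1$ and
$$E_{j+1}=|u_j|^2+\xi_j^2\le a^2E_j+(1-a^2)\xi_j^2\le E_j.\tag{10}$$
Thus $|u_j|\le1$, and (9) gives $\xi_j\le jd$.

The hypothesis implies $a^{2k}\ge1-k(1-a^2)\ge2/3$. Iterating (10), we obtain for $j\le k$
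$$\frac{E_j}{a^{2j-2}}\le1+(1-a^2)d^2\sum_{i<k}i^2a^{-2i}\le1+\frac{(1-a^2)k^3}{3a^{2k-2}}\,d^2\le1+\eta d^2,$$
where $\eta=\rho a^2/6$. Therefore
$$\delta_j:=a^{2j-2}(1+\eta d^2)-|c_j|^2\ge\xi_j^2\qquad(j\le k).$$

Let $j<k$. By (10),
$$a^{2j}\le|c_{j+1}|^2+\delta_{j+1}\le|u_j|^2+\delta_j+\delta_{j+1}.$$
By (9), $d^2|u_j|^2\le(\xi_j+\xi_{j+1})^2\le2(\delta_j+\delta_{j+1})$. As $d\le1$, these two estimates give
$$\delta_j+\delta_{j+1}\ge a^{2j}d^2/3.\tag{11}$$

The arithmetic–geometric mean inequality gives, for $i\le k$,
$$|c_i|\le\frac{a^{2i-2}+|c_i|^2}{2a^{i-1}}=a^{i-1}\Big(1+\frac{\eta d^2}2\Big)-\frac{\delta_i}{2a^{i-1}}.$$
Using $\rho+a\le2$ and $1/a\ge\rho$, we conclude that
$$\rho|c_j|+|c_{j+1}|\le a^{j-1}(\rho+a)+a^{j-1}\eta d^2-\frac{\rho(\delta_j+\delta_{j+1})}{2a^{j-1}}.$$
By (11), the last two terms have nonpositive sum. This proves (8). ∎

## 6. Optimal order and asymptotics

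**Lemma 5.** *If $0\le b\le a$, $\phi:\mathbb D\to\mathbb D$ and $\phi(0)=0$, then*
$$M_k(\rho,a)\ge\frac{1-b}{1+a}\,\Big|L\Big(\frac{\phi}{(1-bs)^2}\Big)\Big|.$$

*Proof.* For $a=0$, take $g=\phi e_1$ in Lemma 4. For $a>0$ and $s\in\mathbb T$,
$$|1-bs|^2-|a-bs|^2/a=(1-a)(1-b^2/a)\ge(1-a)(1-b).$$
So the bounded functions
$$g_\pm(s)=\frac{(a-bs)^2/a\pm(1-a)(1-b)\phi(s)}{(1-bs)^2}$$
have boundary values of modulus at most $1$, and $g_\pm(0)=a$. They therefore map $\mathbb D$ into $\mathbb D$. Lemma 4 gives $(1-a^2)M_k\ge\frac12|Lg_+-Lg_-|$, which is the claim. ∎

Write $N=k-1$.

### Proof of Theorem 2(b)

**Upper bound.** If $\rho=0$, then $\Lambda_k=R=1$. Let $\rho>0$. For $|\theta|\le\pi$,
$$|1+\rho e^{i\theta}|^2=(1+\rho)^2-4\rho\sin^2(\theta/2)\le(1+\rho)^2e^{-\rho\theta^2/\pi^2}.$$
Hence $\int|W|\le(1+\rho)^N\sqrt{\pi/(2N\rho)}$. Put $x=(1-a)\sqrt{N\rho}$. Since $P_a\le2/(1-a)$ and $\int P_a=1$,
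$$\Lambda_k\le(1+\rho)^N\min\big(1,\sqrt{2\pi}/x\big)\le\frac{4(1+\rho)^N}{1+x}=4R.$$

**Lower bound.** Put
$$\sigma=\max(1,\sqrt{N\rho}),\qquad\tau=\min\Big(\sigma,\frac1{1-a}\Big),\qquad b=1-\frac1\tau\in[0,a].$$
Let $J,K$ be independent random variables, where $J-1$ is binomial with parameters $N$ and $1/(1+\rho)$, and $\mathbb P(K=i)=(1-b)^2(i+1)b^i$ for $i\ge0$. Then
$$LF=(1+\rho)^N\sum_j\mathbb P(J=j)\,[s^j]F.$$
Lemma 5 with $\phi=s^l$ gives
$$M_k\ge\frac\tau2\,(1+\rho)^N\,\mathbb P(J-K=l)\qquad(l\ge1).\tag{12}$$

We use three estimates.

* Since $1/(1+\rho)\ge1/2$ and $\tau\le1+N/2$, we have $\mathbb P(J\ge\tau)\ge1/2$.
* Since $\operatorname{Var}J\le\sigma^2$, we have $\mathbb P(|J-\mathbb EJ|\ge2\sigma)\le1/4$.
* With $\nu=\lceil\tau\rceil$, we have $\mathbb P(K\ge\tau)=b^\nu(1+\nu/\tau)\le e^{-\nu/\tau}(1+\nu/\tau)\le2/e<3/4$.

By independence, with probability at least $1/16$ the difference $J-K$ is a positive integer in $(\mathbb EJ-3\sigma,\ \mathbb EJ+2\sigma)$. This interval contains at most $6\sigma$ integers. So some $l\ge1$ has $\mathbb P(J-K=l)\ge1/(96\sigma)$.

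Finally, $\sigma/\tau=\max\big(1,(1-a)\sqrt{N\rho}\big)$, so (12) gives $M_k\ge R/192$. ∎

### Proof of Theorem 3(c)

Let $T_k=\int|W|$. By Laplace's method,
$$T_k\sim\frac{(1+\rho)^k}{\sqrt{2\pi k\rho}},$$
and the probability densities $|W|/T_k$ converge weakly to the point mass at $s=1$.

By Parseval's identity, $T_k=\sum_{j\ge0}\gamma_j^2$. Theorem 3(a) then gives
$$(1-a^2)M_k\le S+\gamma_k^2\le T_k.$$

For the lower bound, put $l=\lfloor N/2\rfloor$ and apply Lemma 5 with $b=a$ and
$$\phi(s)=s^{k-l}\Big(\frac{s+\rho}{1+\rho s}\Big)^l.$$
On $\mathbb T$ we have $W\bar s^k\phi=|W|\chi^{N-2l}$, where $\chi=(1+\rho s)/|1+\rho s|$ and $N-2l\in\{0,1\}$. Since $\chi$ is continuous and $\chi(1)=1$,
$$M_k\ge\frac{1-a}{1+a}\,\Big|\int\frac{|W|\,\chi^{N-2l}}{(1-as)^2}\Big|=(1+o(1))\,\frac{T_k}{1-a^2}.$$
The two bounds agree asymptotically. ∎
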